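# Information-Robust Auctions with Arbitrary Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller chooses an outcome for $n$ bidders with independent private values in $[0,1]$. Valuations over outcomes are otherwise arbitrary. The seller knows each bidder's prior but not the independent signals from which bidders learn their valuations. Let $V$ be the optimal Bayesian revenue at the worst signal distributions, so that no mechanism guarantees more than $V$. I construct a *lottery over VCG auctions with random reserves* that guarantees $V/O(\log\log(n/V))$ in dominant strategies, for all priors. The loss cannot be bounded by a constant, and the result is false for general convex sets of distributions. With a single good, dominant strategies guarantee $(1-1/e)V$, but exact strong duality can fail with three or more bidders.

## 1 Introduction

Dominant-strategy auctions work without any assumption on what bidders believe about one another. A basic question in robust mechanism design is how much revenue this costs. Zhang (2022) showed that it can cost nothing. In his model two bidders with binary prior valuations compete for one good, and they observe i.i.d. signals whose distribution the seller does not know. A second-price auction with a random reserve then guarantees the revenue that a fully informed Bayesian seller earns at the worst signal distribution.

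That result comes from an explicit saddle point, which relies on one-dimensional values and symmetry. It leaves open whether the case for dominant strategies survives in the general independent private value model, with many asymmetric bidders, many goods, complementarities, and signals about *which* goods a bidder wants.

I study this general model. I compare the best revenue guarantee $D$ of a dominant-strategy mechanism with the lowest optimal Bayesian revenue $V$ across signal distributions. Standard arguments give $V/D=O(\log(n/V))$. The main result (Theorem 1) improves this exponentially:
$$D\ \ge\ \frac{V}{700\,\big(8+\lceil\log_2\ln(2n/V)\rceil\big)}.$$
The bound holds for all priors and does not depend on the number of goods or outcomes.

Three further results mark its limits.

- The ratio $V/D$ is unbounded across environments (Theorem 2), so no constant-factor version exists.
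- With one good, $V/D\le e/(e-1)$. However, $D<V$ even for Zhang's binary priors, once there are three bidders, the mean is not small, and signals need not be identically distributed (Theorem 3).
- For general convex sets of distributions, the ratio can be $n/4$ where Theorem 1 would give $O(\log n)$ (Theorem 4). It matters that the seller's uncertainty is about the bidders' *information*.

Here is the idea behind Theorem 1. Nature can blur a bidder's information until her willingness to pay has an equal-revenue tail. A Bayesian seller who earns $V$ despite this must be able to give a type of rarity $2^{-T}$ about $T$ times the value that she needs to extract from it. That extra value pays for a random price spread over $O(T)$ doublings.

The difficulty is that the extra value is available only on average over the other bidders' types. Given their actual types, it may be spread over a range of order $n/V$. I remove this spread by hiding the real rare types among many simulated ones. An entropy inequality shows that each bidder's ex post value is then rarely much below its average, once $2^T$ exceeds a multiple of $\ln(n/V)$. A VCG auction with a penalty for departing from the simulation makes the scheme truthful. Types that are less rare are served by posted prices. Both parts lose a factor of order $\log\log(n/V)$.

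Section 2 gives the model, Section 3 the main result, and Section 4 the other three theorems. Section 5 concludes.

### 1.1 Related Work

The closest papers concern one good. Bachrach and Talgam-Cohen (2022) also obtain the two-bidder saddle point, and they ask about independent, non-identical bidders. Bachrach, Chen, Talgam-Cohen, Yang and Zhang (2026) prove that the dominant-strategy and Bayesian guarantees coincide when the seller knows the expected highest or second-highest value. Chen and Yang (2023) find the seller-worst independent signals for binary priors, building on Roesler and Szentes (2017). Suzdaltsev (2022) studies deterministic reserves. Deb and Roesler (2024) treat several goods and one buyer. I know of no earlier sublogarithmic bound for many bidders with arbitrary valuations.

Chung and Ely (2007) give a foundation for dominant strategies that fixes the distribution of values and varies beliefs. For known independent distributions, Manelli and Vincent (2010) and Gershkov et al. (2013) prove exact equivalence with one-dimensional types. Yao (2015) proves a constant-factor equivalence for additive bidders with independent item values. Logarithmic revenue bounds from random reserves or prices appear in Likhodedov and Sandholm (2005) and Balcan, Blum and Mansour (2008).

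Several tools are borrowed. Bounding revenue by geometrically distributed signals and local downward constraints follows Brooks and Du (2021, 2024). The auctions are affine maximizers (Roberts, 1979) over a range of lotteries (Dobzinski and Dughmi, 2009). The entropy inequality is a form of Shearer's lemma (Chung et al., 1986). Inequality (8) is a revenue bound of the kind used by Cai, Devanur and Weinberg (2016). The pricing schedule in Theorem 3(a) is that of Ehsani et al. (2018).

## 2 Model

### 2.1 Information

There are $n$ bidders and a finite set $A$ of alternatives. An outcome is an alternative together with a set of bidders who are *served*. Bidder $i$ has a valuation $v_i\in[0,1]^A$. She obtains $v_i(a)$ if she is served at $a$, and zero if she is not served. Utility is quasilinear and the seller has no costs. Taking $A$ to be the set of allocations of several goods gives combinatorial auctions. Excludable public goods are another special case.

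A lottery $x$ over outcomes gives bidder $i$ a vector $x_i$, where $x_i(a)$ is the probability that she is served at $a$. Her value for it is $v_i\cdot x_i$.

Valuation $v_i$ has a known prior $F_i$. Bidder $i$ observes a signal about $v_i$, and the valuation-signal pairs are independent across bidders. Her *type* is $s_i=E[v_i\mid\text{signal}]$. Let $\mathcal G_i$ be the convex set of distributions of $s_i$ that some signal induces, and let $\mathcal G=\prod_i\mathcal G_i$. By Jensen's inequality,
$$E_{G_i}[\Psi]\ge E_{F_i}[\Psi]\qquad\text{for every continuous concave }\Psi\text{ and every }G_i\in\mathcal G_i.\tag{1}$$

### 2.2 Mechanism

A direct mechanism maps reported types to a lottery and payments. It is a *dominant-strategy mechanism* if, for all reports of the others, truth-telling is optimal and gives nonnegative utility, in expectation over the lottery. It is *Bayesian at $G$* if these conditions hold in expectation over the others' types under $G$. Write $R(\mathcal M,G)$ for expected revenue under truth-telling, and $\mathrm{OPT}(G)$ for its supremum over mechanisms that are Bayesian at $G$.

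### 2.3 Solution concept

Define
$$V=\inf_{G\in\mathcal G}\mathrm{OPT}(G),\qquad D=\sup_{\mathcal M\text{ dominant-strategy}}\ \inf_{G\in\mathcal G}R(\mathcal M,G).$$
Then $D\le V\le n$. By the revelation principle, no mechanism that lets bidders secure a nonnegative payoff guarantees more than $V$, under any equilibrium selection. *Strong duality* means $D=V$. I assume $V>0$.

## 3 Main Result

I first derive an allocation rule from the Bayesian benchmark (Section 3.1) and use it to build a mechanism $\bar{\mathcal M}$ (Section 3.2). The theorem and its proof follow. Throughout this section,
$$N=\frac{2n}{V},\qquad L=8+\lceil\log_2\ln N\rceil,\qquad \mathcal T=\{L,2L,4L,\dots,2^{L-1}L\},\qquad K=\max\mathcal T.$$
Since $N\ge2$, we have $L\ge8$, $2^L\ge256\ln N$ and $8^{2K}\ge4N$.

### 3.1 Label rule

A *label* is a number $t\in\{0,\dots,K\}$, drawn with probability $f_t=2^{-t-1}$ for $t<K$ and $f_K=2^{-K}$. A *label rule* $x$ assigns a lottery to each profile of $n$ labels. With labels drawn independently, let $X_i(t)$ be the expectation of $x_i$ given $t_i=t$, and let $\bar X_i$ be its unconditional expectation.

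**Lemma 1.** *There are a label rule and numbers $\phi_i\ge0$ with $\sum_i\phi_i\ge V$ such that the concave functions*
$$\Phi_i(v)=\min\Big\{4\,v\cdot\bar X_i,\ \min_{T\in\mathcal T}\Big[\tfrac2T\,v\cdot X_i(T-1)+2^T\phi_i\Big]\Big\}\tag{2}$$
*satisfy $E_{F_i}[\Phi_i]=\phi_i$.*

*Proof.* Couple each $v_i$ with a label $t_i$, and put $w_i(t)=E[v_i\mathbf 1\{t_i=t\}]$. The possible $w_i$ form a bounded convex set in a Euclidean space. If bidders observe their labels, label $t$ has type $w_i(t)/f_t$.

A Bayesian mechanism for these types induces a label rule and interim payments $P_i(t)$. Set $P_i(-1)=0$ and $X_i(-1)=0$. Participation of label $0$ and the downward incentive constraints give
$$P_i(t)-P_i(t-1)\le \frac{w_i(t)}{f_t}\cdot\big(X_i(t)-X_i(t-1)\big).$$
Multiply by $\Pr(t_i\ge t)=2^{-t}$ and sum over $t$. Bidder $i$'s expected payment is at most
$$J_i(x,w_i)=\sum_t h_t\,w_i(t)\cdot\big(X_i(t)-X_i(t-1)\big),$$
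where $h_t=2$ for $t<K$ and $h_K=1$. Hence $\max_x\sum_iJ_i(x,w_i)\ge V$ for all $w$. The sum is bilinear, so the minimax theorem gives one rule $x$ with $\sum_i\inf_{w_i}J_i(x,w_i)\ge V$.

Fix this rule and a bidder $i$. Let $g(\phi)$ be the $F_i$-expectation of (2) with $\phi$ in place of $\phi_i$. The function $g$ is continuous with values in $[0,4]$. Let $\phi_i$ be its largest fixed point. It remains to show that $\inf J_i\le\phi$ for every $\phi>\phi_i$. For such $\phi$ we have $g(\phi)<\phi$.

Partition valuations according to the term that attains the minimum: $E_0$ for the first term and $E_T$ for the others. Then $\sum_T2^T\Pr(E_T)\le g(\phi)/\phi<1$, so $\Pr(E_0)\ge1/2$.

On $E_T$, draw the label uniformly from $\{0,\dots,T-1\}$. Label $t$ receives total mass at most $\sum_{T>t}\Pr(E_T)\le2^{-t-1}\le f_t$. On $E_0$, draw the label independently of $v_i$ so as to fill the remaining mass. There, label $t$ has conditional probability at most $2f_t$.

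A valuation in $E_T$ contributes $\frac2Tv\cdot X_i(T-1)$ to $J_i$, by telescoping. A valuation in $E_0$ contributes at most $4v\cdot\bar X_i$, by dropping the negative terms. Thus $J_i\le g(\phi)<\phi$. ∎

Discard every bidder with $\phi_i<1/N$. Averaging the label rule over their labels leaves the remaining $X_i$ unchanged. For the rest of this section, sums run over the remaining bidders. Put
$$U=\sum_i\phi_i\ge V-\frac nN=\frac V2,\qquad W(s)=\max_{a}\sum_is_i(a).$$

### 3.2 Mechanism $\bar{\mathcal M}$

A *VCG auction with reserves* is specified by a finite menu of lotteries, a penalty for each lottery, and reserves $r_i\ge0$. It chooses a lottery $x$ and a set $I$ of winners to maximize
$$\sum_{i\in I}(s_i\cdot x_i-r_i)-\text{penalty}(x),$$
breaking ties in a fixed order. It runs $x$ but serves no one outside $I$.

Let $H$ be the maximum, and let $H_{-i}$ be the maximum subject to $i\notin I$. A winner pays $s_i\cdot x_i-(H-H_{-i})$, and the others pay nothing. By the usual VCG argument this is a dominant-strategy mechanism. Removing $i$ from $I$ shows that $H_{-i}\ge H-(s_i\cdot x_i-r_i)$, so *each winner pays at least her reserve*.

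I use three kinds of such auctions.

**Baseline auction.** The menu contains only the lottery $\bar X$, with no penalty. The reserve is $r_i=2^j\phi_i/4$, with $j$ uniform on $\{-1,\dots,3L-1\}$.

**Welfare auction.** The menu contains each alternative with everyone served, with no penalty. There is a common reserve $r$ with density $1/(r\ln N)$ on $[1/N,1]$.

**Shortlist auction $T$, for $T\in\mathcal T$.** Let $q=4^{-T}$. Define the *shortfall* of a vector $y$ for bidder $i$ by
$$\ell_i^T(y)=E_{F_i}\Big[\Big(\Phi_i(v)-\tfrac4T\,v\cdot y-2^{T+1}\phi_i\Big)^+\Big].$$
It is convex in $y$ and lies in $[0,\phi_i]$. For each set $B$ of bidders, fix a lottery $y(B)$ that serves only members of $B$ and minimizes $\sum_{i\in B}\ell_i^T(y_i)$. Call the minimum $\ell^T(B)$.

The menu is indexed by $\rho=(\rho_i)$ with $\rho_i\in\{0,q,1\}$. Lottery $y(\rho)$ puts each $i$ on a shortlist $B$ independently with probability $\rho_i$, and then runs $y(B)$. Its penalty is
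$$\sum_i\tau_i|\rho_i-q|,\qquad\text{where }\tau_i=8^T\phi_i/4.$$
The reserves are independent: $r_i=T2^j\phi_i/16$, with $j$ uniform on $\{3T,\dots,6T-1\}$. Since $T\ge8$, we have $r_i\ge2\tau_i$.

With probability $19/20$, the mechanism $\bar{\mathcal M}$ runs one of these auctions. It chooses the auction with probability proportional to $24L+8$ for the baseline auction, $1$ for the welfare auction, and $96$ for each shortlist auction.

With probability $1/20$, it picks one of the original $n$ bidders, an alternative and a price in $[0,1]$, all uniformly. It serves that bidder at that price if her reported value for the alternative exceeds the price. This part makes every misreport strictly costly.

### 3.3 Formal statement: Theorem 1

**Theorem 1.** *For all $n$, $A$ and priors $F_1,\dots,F_n$, truth-telling is strictly dominant in $\bar{\mathcal M}$, and*
$$R(\bar{\mathcal M},G)\ \ge\ \frac{V}{700\,L}\qquad\text{for every }G\in\mathcal G.$$

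In particular, the guarantee holds in every equilibrium in undominated strategies.

### 3.4 Proof of Theorem 1

#### 3.4.1 Random shortlists have small shortfall

Let $\eta(z)=z\ln z-z+1$, which is convex and nonnegative. Let $z\ge0$ be a function of independent labels with $E[z]=1$. Let $C$ contain each index independently with probability $\epsilon$. Then
$$E\big[\eta\big(E[z\mid C,t_C]\big)\big]\le\epsilon\,E[\eta(z)].\tag{3}$$
To see this, let $Q$ be the law with density $z$. The chain rule writes its relative entropy $E[\eta(z)]$ as $\sum_jd_j$, where $d_j$ is the expected relative entropy of $Q(t_j\mid t_{<j})$ with respect to $f$. Conditioning on fewer coordinates can only lower $d_j$, by convexity. So the marginal of $Q$ on $C$ has relative entropy at most $\sum_{j\in C}d_j$. Averaging over $C$ gives (3).

**Lemma 2.** *For every $T\in\mathcal T$ and every $\rho$, the shortlist drawn from $\rho$ satisfies*
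$$E_\rho[\ell^T(B)]\le7\cdot2^{-T}q\,U\ln N+\sum_{i:\rho_i=1}\phi_i.$$

*Proof.* First let $\rho_i=q$ for all $i$. Draw labels, and draw an independent set $C$ with $\epsilon=2^{-T}$. Let $B=\{i\in C:t_i=T-1\}$. Each bidder belongs to $B$ independently with probability $q$. Consider the lottery $y^0(B)=E[x(t)\mid B]$, with non-members left unserved.

Fix $i$ and $v$, and put $m=v\cdot X_i(T-1)$. Suppose the integrand in $\ell_i^T(y)$ is positive at $v$. Then (2) gives
$$\tfrac4T\,v\cdot y+2^{T+1}\phi_i<\Phi_i(v)\le\tfrac2T\,m+2^T\phi_i.$$
This forces both $m>\phi_i\ge1/N$ and $v\cdot y<m/2$.

So assume $m\ge1/N$, condition on $i\in B$, and let $z=v\cdot x_i(T-1,t_{-i})/m$. Then $E[z]=1$ and $z\le N$, so $E[\eta(z)]\le\ln N$. Also $v\cdot y_i^0(B)=m\,E[z\mid B]$. The set $B$ is a function of $(C,t_C)$, so Jensen's inequality and (3) give
$$E\big[\eta(E[z\mid B])\big]\le2^{-T}\ln N.$$
Since $\eta>1/7$ on $[0,1/2]$, the event $v\cdot y_i^0(B)<m/2$ has probability at most $7\cdot2^{-T}\ln N$.

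The integrand never exceeds $\Phi_i(v)$. Integrating over $v$ yields
$$E[\ell_i^T(y_i^0(B))\mid i\in B]\le7\cdot2^{-T}\phi_i\ln N.$$
Multiplying by $q$ and summing over $i$ proves the claim in this case.

For any sets $B$ and $B'$, using $y(B')$ on $B\cap B'$ shows that $\ell^T(B)\le\ell^T(B')+\sum_{i\in B\setminus B'}\phi_i$. For general $\rho$, couple its shortlist $B$ with a shortlist $B'$ from the first case so that $B\setminus B'\subseteq\{i:\rho_i=1\}$. ∎

#### 3.4.2 What a bidder can win in a shortlist auction

**Lemma 3.** *For each $T\in\mathcal T$ and each profile $(s,r)$ of types and reserves in shortlist auction $T$, there are vectors $z_i^T\ge0$ with two properties.*

1. $\sum_i\ell_i^T(z_i^T)\le2^{-T}\big(7U\ln N+9W(s)\big)$.
2. *If $(s_i,r_i)$ alone is replaced by $(s_i',r_i')$ with $s_i'\cdot z_i^T>r_i'+2\tau_i$, then bidder $i$ wins.*

*Proof.* Let $(\rho,I)$ be chosen at $(s,r)$. Call $i$ *idle* if $i\notin I$ and $\rho_i=q$, and *busy* otherwise. For idle $i$, let $z_i^T=E_\rho[y_i(B)\mid i\in B]$. This is what she would receive if $\rho_i$ were raised to $1$. For busy $i$, let $z_i^T=0$.

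Choosing no winners and $\rho\equiv q$ gives an objective of zero. Therefore
$$\sum_{i\in I}r_i+\sum_i\tau_i|\rho_i-q|\le W(s).$$
Each busy bidder contributes at least $q\tau_i=2^T\phi_i/4$ to the left side. Each bidder with $\rho_i=1$ contributes at least $(1-q)\tau_i$. Hence
$$\sum_{i\text{ busy}}\phi_i\le4\cdot2^{-T}W(s),\qquad \frac1q\sum_{i:\rho_i=1}\phi_i\le5\cdot2^{-T}W(s).$$
By convexity, $\sum_{i\text{ idle}}\ell_i^T(z_i^T)\le E_\rho[\ell^T(B)]/q$. Lemma 2 and $\ell_i^T\le\phi_i$ now give property 1.

Property 2 is vacuous for busy bidders. Let $i$ be idle. Then $(\rho,I)$ attains $H_{-i}$, which does not depend on $i$'s type or reserve.

The total value of the bidders in $I$ is an affine function of $\rho_i$. Lowering $\rho_i$ from $q$ to $0$ does not raise the objective, so the slope of this function is at least $-\tau_i$. Raising $\rho_i$ to $1$ therefore costs the bidders in $I$ at most $\tau_i$, and it adds at most $\tau_i$ to the penalty. Adding $i$ as a winner gains $s_i'\cdot z_i^T-r_i'>2\tau_i$. So $H>H_{-i}$ at the new profile, and $i$ wins. ∎

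#### 3.4.3 Lower bound on revenue for $\bar{\mathcal M}$

Fix $G\in\mathcal G$. Let $R_0$, $R_W$ and $R_T$ be the expected revenues of the baseline, welfare and shortlist auctions.

In the welfare auction, $H(r)=\max_a\sum_i(s_i(a)-r)^+$. Its derivative is $-|I|$ almost everywhere, and $H(1)=0$. Revenue is at least $r|I|$, whose expectation over $r$ is $H(1/N)/\ln N$. Since $H(1/N)\ge W(s)-n/N$ and $n/N\le U$,
$$E[W]\le U+R_W\ln N.\tag{4}$$

Draw $s$ from $G$, draw reserves for all shortlist auctions, and obtain the vectors $z_i^T$ from Lemma 3. Let $(s',r')$ be an independent copy of all these draws. Define the random concave functions
$$\Psi_i(v)=\min\Big\{\Phi_i(v),\ \min_{T\in\mathcal T}\Big[\tfrac4T\,v\cdot z_i^T+2^{T+1}\phi_i\Big]\Big\}.$$
I bound $\sum_iE[\Psi_i(s_i')]$ from both sides.

*From below.* The function $\Psi_i$ is independent of $s_i'$. So (1) and the definition of shortfall give
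$$E[\Psi_i(s_i')\mid\Psi_i]\ge E_{F_i}[\Psi_i]\ge\phi_i-\sum_T\ell_i^T(z_i^T).$$
Now use Lemma 3, inequality (4) and $\sum_T2^{-T}\le2^{1-L}$. Both $2^{1-L}$ and $2^{1-L}\ln N$ are at most $1/128$. Thus
$$\sum_iE[\Psi_i(s_i')]\ge U-2^{1-L}\big(7U\ln N+9E[W]\big)\ge\tfrac78U-R_W.\tag{5}$$

*From above.* Write $\psi=\Psi_i(s_i')$. Since $\psi\le4\le8^{2K}\phi_i$, exactly one of the following cases holds.

(a) $\psi\le\phi_i/2$. These cases contribute at most $U/2$ in total.

(b) $\phi_i/2<\psi\le8^L\phi_i$. Take $j$ with $2^j\phi_i<\psi\le2^{j+1}\phi_i$. The baseline auction draws this $j$ with probability $1/(3L+1)$. The reserve then lies in $[\psi/8,\psi/4)$, while $s_i'\cdot\bar X_i\ge\psi/4$. So the bidder wins and pays at least $\psi/8$. These cases contribute at most $8(3L+1)R_0$.

(c) $8^T\phi_i<\psi\le8^{2T}\phi_i$ for some $T\in\mathcal T$. Then $2^{T+1}\phi_i\le\psi/2$, so $s_i'\cdot z_i^T\ge T\psi/8$. With probability $1/(3T)$, the fresh reserve $r_i'$ in auction $T$ lies in $[T\psi/32,\,T\psi/16)$. In that event
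$$s_i'\cdot z_i^T>2r_i'\ge r_i'+2\tau_i.$$
By Lemma 3, bidder $i$ then wins at the profile in which $(s_i',r_i')$ replaces $(s_i,r_i)$, and she pays at least $T\psi/32$. Because bidders are independent, this profile has the same distribution as $(s,r)$. The cases belonging to $T$ therefore contribute at most $96R_T$.

Hence
$$\sum_iE[\Psi_i(s_i')]\le\tfrac12U+(24L+8)R_0+96\sum_TR_T.\tag{6}$$
Combining (5) and (6) gives
$$R_W+(24L+8)R_0+96\sum_TR_T\ \ge\ \tfrac38U\ \ge\ \tfrac3{16}V.\tag{7}$$
The weights on the left sum to $120L+9\le122L$. So
$$R(\bar{\mathcal M},G)\ge\frac{19}{20}\cdot\frac{3V}{16\cdot122L}\ge\frac V{700L}.\qquad∎$$

## 4 Discussion and Extension

### 4.1 No constant factor is possible

**Theorem 2.** *For every integer $k\ge2$, there are $n$, $A$ and priors with $V/D\ge k/12$.*

In the construction, earning much from one class of bidders pushes the outcome into a rare region. A later bidder does not mind this on average. But once she knows the region, her value has a much longer equal-revenue tail.

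*Proof.* **Construction.** There are $k$ classes of bidders, of sizes $n_1,\dots,n_k$. An alternative $a=(S_1,\dots,S_k)$ *nominates* a subset $S_j$ of each class. Write $a_{<j}=(S_1,\dots,S_{j-1})$. Let $P$ be the law that nominates each bidder independently with probability $(1-2^{-k})/k$.

A bidder $i$ in class $j$ draws the following.

- A scale $m\in\{1,\frac12,\dots,2^{-k}\}$, with $\Pr(m\ge y)=2^{-k}/y$ at each of these points $y$. Thus $E[m]=2^{-k}(1+k/2)$.
- Independently, a number $\sigma$ uniform on $\{1,2,4,\dots,2^{k^2-1}\}$, and points $e_1,\dots,e_\sigma$ that are independent copies of $a_{<j}$ under $P$.

With $c_j=2^k/n_j$, her valuation is
$$v_i(a)=c_j\,m\,w(a_{<j})\,\mathbf 1\{i\in S_j\},\qquad w(e)=\frac{|\{h:e_h=e\}|}{\sigma P(e)}.$$
Note that $\sum_eP(e)w(e)=1$ always, and $E[w(e)]=1$ for each $e$. Rescaling all valuations into $[0,1]$ does not change $V/D$.

**The Bayesian benchmark.** Fix any signals. Let $\hat m=E[m\mid\text{signal}]$, which is determined by the bidder's type. Let $u$ be its quantile, with small $u$ for large $\hat m$ and ties broken at random. Nominate and serve her with probability $\frac1k\ln(1/\max\{u,2^{-k}\})$.

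Under truth-telling the alternative has law $P$. So her interim value for being nominated is exactly $c_j\hat m$. The rule is monotone, and Myerson's (1981) payments make it Bayesian. They collect from her
$$\frac{c_j}k\int_{2^{-k}}^1\hat m(u)\,du\ \ge\ \frac{c_j}k\big(E[m]-2^{-k}\big)=\frac1{2n_j}.$$
Hence $V\ge k/2$.

**Dominant strategies.** Let bidders learn their valuations fully. I show that every dominant-strategy mechanism earns at most $6$. Below, $o(1)$ denotes a term made arbitrarily small by choosing $\epsilon$ small and then $n_1,n_2,\dots$ large, in that order.

The draws of a class-$j$ bidder and the points $e$ range over finite sets that do not depend on $n_j$. So by the law of large numbers, class averages converge to their expectations simultaneously for all $e$.

Define
$$Y_j(a)=c_j\sum_{i\in S_j:\ m_i=1}w_i(a_{<j}),\qquad \mathcal K_j=\{a_{<j}:Y_{j'}(a)>2/k\text{ for some }j'<j\}.$$
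Then $E[\max_{j,a}Y_j(a)]\le1+o(1)$. When $a$ is drawn from $P$, the variable $Y_j$ concentrates around a number below $1/k$. We may therefore choose the sizes so that $\Pr(P(\mathcal K_j)>\epsilon)\le\epsilon$ for each $j$.

The set $\mathcal K_j$ depends only on earlier classes. On the event $P(\mathcal K_j)>\epsilon$, class $j$ pays at most its value, which contributes $o(1)$ in expectation. From now on assume $P(\mathcal K_j)\le\epsilon$.

I use the following bound. Fix the others' reports. Take disjoint groups $1,\dots,R$ of bidder $i$'s draws, with probabilities $g_r$, and let $\pi_r=\sum_{r'\ge r}g_{r'}$. Suppose that members of group $r$ value every lottery at least $z_r\xi$, where $\xi$ is a fixed linear function of the lottery. Let $\xi_r$, $p_r$ and $z_r\xi_r+b_r$ be the group's average $\xi$, payment and value.

The incentive and participation constraints give $p_r\le p_{r-1}+z_r(\xi_r-\xi_{r-1})+b_r$, with $p_0=\xi_0=0$. Therefore, with $\pi_{R+1}z_{R+1}=0$,
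$$\sum_rg_rp_r\le\sum_r(\pi_rz_r-\pi_{r+1}z_{r+1})\,\xi_r+\sum_r\pi_rb_r.\tag{8}$$
Split the draws in class $j$ by how many of their points lie in $\mathcal K_j$.

*No point.* Fix $w$ and group by increasing $m$, with $z_r=m$ and $b_r=0$. Since $\pi_rz_r$ is constant, only the group $m=1$ survives in (8). These bidders have $w=0$ on $\mathcal K_j$. In total they pay at most $E[Y_j(a)\mathbf 1\{a_{<j}\notin\mathcal K_j\}]$, where $a$ is the chosen alternative.

*At least two points.* For each $e$, the expectation of $w(e)$ on this event is at most $2^{k^2}\epsilon$. So these bidders' total value, and hence their payment, is $o(1)$ in expectation.

*Exactly one point.* Fix $m$ and that point $e$, and group by decreasing $\sigma=2^l$. Let $\xi$ be the probability of being nominated and served with $a_{<j}=e$. The group indexed by $l$ has
$$z=\frac{c_jm}{2^lP(e)},\qquad g=\frac{\Pr(m)}{k^2}\,2^lP(e)\,\big(1-P(\mathcal K_j)\big)^{2^l-1}.$$
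Thus $\pi\le3g$ for small $\epsilon$, and
$$\pi z=\frac{c_j\,m\Pr(m)}{k^2}\big(2-2^{-l}+o(1)\big).$$

The $b$ terms are values obtained outside $\mathcal K_j$. For $e'\notin\mathcal K_j$, the expectation of $w(e')$ on the event of having a point in $\mathcal K_j$ is at most $2^{k^2}\epsilon$. So these terms total $o(1)$.

The positive parts of the coefficients of $\xi$ in (8), summed over $l$ and $m$, are at most $(2+o(1))c_jE[m]/k^2$ for each $e$. Only one $e$ is realized in any outcome. By the law of large numbers, these bidders pay in total at most
$$(2+o(1))\,n_jc_jE[m]/k^2\le 2/k+o(1).$$

Finally, for every $a$, the sum $\sum_jY_j(a)\mathbf 1\{a_{<j}\notin\mathcal K_j\}$ has at most one term above $2/k$. Its expectation is thus at most $3+o(1)$. Total revenue is at most $5+o(1)$. ∎

### 4.2 A single good

Let $A=\{1,\dots,n\}$, and let bidder $i$ value only alternative $i$. Types are then scalars.

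**Theorem 3.** *With a single good:*

*(a) $D\ge(1-1/e)V$ for all $n$ and all priors.*

*(b) For each $n\ge3$ there is $\mu_n<1$ such that $D<V$ whenever all priors are Bernoulli with a common mean $\mu\in(\mu_n,1)$.*

*Proof of (a).* For $c\ge0$, let
$$\beta_i(c)=\inf_{G_i\in\mathcal G_i}\ \sup_{r\ge c}\ (r-c)\Pr(s_i\ge r).$$
A posted price is optimal against one buyer when the seller's cost is $c$. Applying this to each bidder's interim allocation and payment gives $V\le c+\sum_i\beta_i(c)$.

Restrict prices to a grid of mesh $\epsilon$. Since $\mathcal G_i$ is convex, the minimax theorem gives a random price for cost $c$ whose profit is at least $(\beta_i(c)-\epsilon)^+$ under every $G_i$.

Let bidders arrive at independent uniform times in $[0,1]$, and put $c(t)=V(1-e^{t-1})$. If the good is unsold when $i$ arrives at time $t$, offer her the random price for the cost $c(t)$, rounded up to the grid. Let $S(t)$ be the probability that the good is unsold at $t$. A bidder arriving at $t$ finds it unsold with probability at least $S(t)$.

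Split the sale price into $c(t)$ and the remainder. Revenue is at least
$$\int_0^1c(t)\,(-dS(t))+\int_0^1S(t)\big(V-c(t)\big)\,dt-(n+1)\epsilon.$$
Since $c'=-(V-c)$ and $c(1)=0$, integration by parts shows that this equals $(1-1/e)V-(n+1)\epsilon$. ∎

*Proof of (b).* Work with $z_i=1-s_i$, whose distribution is restricted only by having mean $m=1-\mu$. I use a result of Chen and Yang (2023, Theorem 1, the discussion following it, and Section 5). For $n\ge3$ there is $\mu_n<1$ such that, for $\mu>\mu_n$, the value $V$ is attained when all bidders have the distribution
$$G^*(z)=\frac{p}{1-z/c}\quad\text{on }[0,b],\qquad b=c(1-p),$$
for some $p,c\in(0,1)$. This holds even when bidders may have different distributions. The virtual value under $G^*$ is $1$ at the atom $z=0$ and $1-c>0$ elsewhere. (For $n=3$, $\mu_n\approx0.37$.)

**A limiting mechanism.** Suppose $D=V$, and take mechanisms whose guarantees tend to $V$. Let $q$ be a weak\* limit point of their allocation rules in $L^\infty((G^*)^n)$. It is feasible, and $q_i$ is nonincreasing in $z_i$, up to null sets. Put
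$$u_i(z)=\int_{z_i}^bq_i(y,z_{-i})\,dy,\qquad \Lambda(z)=1-\sum_i\big[(1-z_i)q_i(z)-u_i(z)\big].$$
Consider products $G$ of distributions with mean $m$ and bounded density with respect to $G^*$. By the envelope formula and weak\* convergence, $\int\Lambda\,dG\le1-V$ for all of them.

At $(G^*)^n$, Myerson's formula gives the reverse inequality. Equality there requires that the good is almost surely sold, and that it goes to a bidder with $z_i=0$ whenever there is one. Hence $\Lambda=\sum_i(z_iq_i+u_i)$. Moreover, $\Lambda=u_i(0,z_{-i})$ if $z_i$ is the only zero coordinate, and $\Lambda=0$ if two coordinates are zero.

The map $G\mapsto\int\Lambda\,dG$ is affine in each $G_i$. It is maximized at $(G^*)^n$, where each $G_i$ can move both ways in every admissible direction. A multi-affine polynomial with an interior maximum is constant. By linearity,
$$\int(\Lambda-1+V)\,d(\gamma_1\times\dots\times\gamma_n)=0\tag{9}$$
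whenever each $\gamma_i$ is a difference of positive measures with bounded density that satisfy $\int(z-m)\,d\gamma=0$.

**Testing near $z=0$.** Take $\epsilon$ small. Number the bidders so that bidder 1 wins with probability at least $1/n$ when all $z_i$ are independent and uniform on $[0,\epsilon]$. Let $\nu_1$ be uniform on $[\sqrt\epsilon,2\sqrt\epsilon]$, and let the other $\nu_i$ be uniform on $[0,\epsilon]$. Put $\epsilon_1=\sqrt\epsilon$ and $\epsilon_i=\epsilon$ for $i>1$. Let $\Delta_i=\nu_i-\delta_0$, where $\delta_0$ is the point mass at $0$.

Fix a uniform distribution $\kappa$ on a subinterval of $(m,b)$. Then (9) applies to $\delta_0+c_0\kappa$ for a constant $c_0>0$. It also applies to $\Delta_i-\epsilon_i'\kappa$ for some $\epsilon_i'=O(\epsilon_i)$.

Let $e_j$ and $d_j$ be the integrals of $\Lambda$ against $\Delta_i$ in all coordinates $i\ne j$, and against $\delta_0$ and $\kappa$ respectively in coordinate $j$. Let $d$ be its integral against $\prod_i\Delta_i$. Terms with two zero coordinates vanish. So, with $z_i\sim\nu_i$ except that $z_j\sim\kappa$ in $d_j$,
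$$e_j=E[u_j(0,z_{-j})]\ge0,\qquad d_j\ge-\sum_{i\ne j}E\int_0^{z_i}q_i(y,z_{-i})\,dy\ge-2\sum_{i\ne j}\epsilon_i,$$
$$-d=\sum_iE\int_0^{z_i}\big[q_i(y,z_{-i})-q_i(z)\big]\,dy.\tag{10}$$

Apply (9) with $\delta_0+c_0\kappa$ in coordinate $j$ and $\Delta_i-\epsilon_i'\kappa$ elsewhere. This gives $e_j+c_0d_j=O(\sum_{i\ne j}\epsilon_i)$. By the lower bounds above, $e_j$ and $d_j$ are each $O(\sum_{i\ne j}\epsilon_i)$. Now apply (9) with $\Delta_i-\epsilon_i'\kappa$ in every coordinate:
$$d=\sum_j\epsilon_j'd_j+O\Big(\sum_{i\ne j}\epsilon_i\epsilon_j\Big)=O(\epsilon^{3/2}).$$

On the other hand, $Q(y)=E[q_1(y,z_{-1})]$ is nonincreasing, with $\int_0^bQ=e_1=O(\epsilon)$. So $Q(y)=O(\sqrt\epsilon)$ for $y\ge\sqrt\epsilon$, while $\int_0^\epsilon Q\ge\epsilon/n$. Every integrand in (10) is nonnegative. Keeping only $i=1$ and $y\le\epsilon$ gives $-d\ge\epsilon\,(1/n-O(\sqrt\epsilon))$. This is a contradiction. ∎

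Under $(G^*)^n$ a second-price auction is optimal. Part (b) says that, even so, no single dominant-strategy auction earns that revenue against all independent signals.

### 4.3 Beyond uncertainty about information

The proof of Theorem 3(a) uses only that each $\mathcal G_i$ is convex. Theorem 1 needs more. Define $V$, $D$ and $L$ as before, but for arbitrary convex sets $\mathcal G_i$ of type distributions.

**Theorem 4.** *For every $n\ge2$, there are a set $A$ and convex sets $\mathcal G_i$ with $V/D\ge n/4$ and $L=O(\log n)$.*

*Proof.* Let $M=8n^5$, and take a prime $p\in[2nM,4nM]$. A *key* of bidder $i$ is a vector $(\sigma_i,(y_{ij})_{j\ne i})$ of integers modulo $p$. Keys of $i$ and $j$ *conflict* if $y_{ij}+y_{ji}=\sigma_i\sigma_j$. Let $A$ be the set of key profiles without conflicts.

Each key defines a distribution over two types. Read $\sigma_i$ as an element of $\{0,\dots,p-1\}$. With probability $2^{-\sigma_i}/(4n)$, the bidder is *flat* and values every alternative at $4nM2^{\sigma_i}$. Otherwise she is *keyed*: she values at $1$ the alternatives that list her key, and the others at $0$. Let $\mathcal G_i$ consist of all mixtures over keys.

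*First, $V\ge n/2$.* If some bidder's mixture gives one value of $\sigma_i$ probability at least $n/M$, then posting her the price $4nM2^{\sigma_i}$ earns at least $n$.

Otherwise, consider a pair $i,j$. A conflict says that the random point $(\sigma_i,y_{ij})$ lies on an independent random line of slope $\sigma_j$. Two independent copies of the point both lie on the line with probability at most $2n/M$: either they share $\sigma_i$, or they determine the slope. By Cauchy–Schwarz, the pair conflicts with probability at most $\sqrt{2n/M}=1/(2n^2)$. So with probability at least $1/2$, all bidders are keyed and no pair conflicts.

Let each bidder name a key. If the named profile lies in $A$, implement it and charge everyone $1$. Naming her own key is always optimal for a keyed bidder, and a flat bidder never loses by participating. This gives a Bayesian mechanism that earns at least $n/2$.

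*Second, $D\le2$.* Draw all $\sigma_i$, and all $y_{ij}$ with $i<j$, independently and uniformly. Set $y_{ji}=\sigma_i\sigma_j-y_{ij}$, so that every pair conflicts. This is a mixture of members of $\mathcal G$, so it suffices to bound average revenue.

At most one keyed bidder obtains value in any outcome, so keyed bidders pay at most $1$ in total. Given the others' types, $\sigma_i$ is still uniform. Any posted price therefore earns at most $2M/p\le1/n$ from the flat types of bidder $i$. Flat types are one-dimensional, so no truthful mechanism earns more from them. Total revenue is at most $2$.

After rescaling values into $[0,1]$, we have $\ln N=O(n^6)$, and so $L=O(\log n)$. ∎

## 5 Concluding Remarks

When the seller does not know what independent bidders have learned, VCG auctions with random reserves come within a doubly logarithmic factor of every mechanism's revenue guarantee, whatever the valuations. The exact equality found for two i.i.d. bidders does not extend to this generality, and neither does a constant factor.

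I have not determined the exact growth rate of $V/D$. The classes in Theorem 2 grow very quickly, so that lower bound is far below Theorem 1. I also do not know whether the dependence on $1/V$ can be removed, or whether a constant factor holds for substitutes. The constant in Theorem 1 is not optimized, and I make no claim that $\bar{\mathcal M}$ can be computed efficiently.

## References

Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

Bachrach, N., and Talgam-Cohen, I. (2022). Distributional robustness: From pricing to auctions. *EC*. arXiv:2205.09008.

Balcan, M.-F., Blum, A., and Mansour, Y. (2008). Item pricing for revenue maximization. *EC*.

Brooks, B., and Du, S. (2021). Optimal auction design with common values: An informationally robust approach. *Econometrica* 89.

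Brooks, B., and Du, S. (2024). On the structure of informationally robust optimal mechanisms. *Econometrica* 92.

Cai, Y., Devanur, N., and Weinberg, S. M. (2016). A duality based unified approach to Bayesian mechanism design. *STOC*.

Chen, Y.-C., and Yang, X. (2023). Information design in optimal auctions. *Journal of Economic Theory*, 105710. Section numbers refer to arXiv:2010.08990.

Chung, F., Graham, R., Frankl, P., and Shearer, J. (1986). Some intersection theorems for ordered sets and graphs. *Journal of Combinatorial Theory A* 43.

Chung, K.-S., and Ely, J. (2007). Foundations of dominant-strategy mechanisms. *Review of Economic Studies* 74.

Deb, R., and Roesler, A.-K. (2024). Multi-dimensional screening: Buyer-optimal learning and informational robustness. *Review of Economic Studies* 91.

Dobzinski, S., and Dughmi, S. (2009). On the power of randomization in algorithmic mechanism design. *FOCS*.

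Ehsani, S., Hajiaghayi, M., Kesselheim, T., and Singla, S. (2018). Prophet secretary for combinatorial auctions and matroids. *SODA*.

Gershkov, A., Goeree, J., Kushnir, A., Moldovanu, B., and Shi, X. (2013). On the equivalence of Bayesian and dominant strategy implementation. *Econometrica* 81.

Likhodedov, A., and Sandholm, T. (2005). Approximating revenue-maximizing combinatorial auctions. *AAAI*.

Manelli, A., and Vincent, D. (2010). Bayesian and dominant-strategy implementation in the independent private-values model. *Econometrica* 78.

Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Roberts, K. (1979). The characterization of implementable choice rules. In *Aggregation and Revelation of Preferences*. North-Holland.

Roesler, A.-K., and Szentes, B. (2017). Buyer-optimal learning and monopoly pricing. *American Economic Review* 107.

Suzdaltsev, A. (2022). Distributionally robust pricing in independent private value auctions. *Journal of Economic Theory*, 105555.

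Yao, A. C.-C. (2015). An $n$-to-1 bidder reduction for multi-item auctions and its applications. *SODA*.

Zhang, W. (2022). Information-robust optimal auctions. arXiv:2205.04137.
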